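# Additive Complex Entropic Forms for Gradient Pattern Analysis: a Complete Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all operators on planar vector fields that are symmetric, continuous, additive, stable, and invariant under rotation and scaling. They are the finite linear combinations of Shannon's entropy of the moduli and of a sequence of operators that we call *harmonic entropic forms* (HEF). No chain rule or functional form is assumed, and stability is required only for fields of phase coherence at least $r$, for a single $r<1$. There are then exactly $3\lceil \pi/(2\arccos r)\rceil-2$ independent real operators, four of which extend to all complex distributions. For a logistic Coupled Map Lattice with random initial data, seen in an $L\times L$ window, we prove that the real part of the generalized complex entropic form of Ramos et al. grows like $L^{3/2}$, with a limit law of infinite variance. By contrast, a HEF whose mean harmonic is nonzero fluctuates only by $O(1/L)$.

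## 1 Introduction

Extended systems driven out of equilibrium form stripes, cells and turbulent patterns [1], and much of the difference between these states lies in the directions of the local gradients. Shannon's entropy of the gradient moduli ignores those directions. To include them, Ramos, Rosa, Rodrigues Neto and Zanandrea [2] proposed the *complex entropic form* (CEF) and the *generalized complex entropic form* (GEF), and illustrated both numerically. GEF is invariant under rotation and scaling, and reduces to Shannon's entropy for aligned vectors. Their construction became the fourth gradient moment of Gradient Pattern Analysis [3]. However, it gives up two basic properties of entropy, continuity and additivity, and it leaves open which operators could keep them.

The same question has since appeared in quantum theory, where the GEF formula recurs as pseudo-entropy [4]. The closest results characterize a particular entropy, or family, by prescribing how it behaves when distributions are joined. Brandenburger and La Mura [5] derive signed Rényi entropies from additivity and a mean-value rule. Fullwood and Yang [6] derive $-\sum w\ln|w|$ for signed spectra from a chain rule with signed weights. Fullwood [7] extends this to non-Hermitian matrices, using a chain rule with complex weights, continuity and one further axiom. For positive distributions, additivity and a continuity condition uniform in the dimension are a familiar substitute for such rules [8]. We know of no corresponding classification for signed or complex distributions.

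Here we obtain that classification. We define the *harmonic entropic forms* (HEF) and prove that, together with Shannon's entropy, they span all additive and stable operators. The proof uses convolution quotients, an idea of Ruzsa and Székely [9] with which Mattner [10] characterized cumulants. In our setting the quotient must be built from nearly aligned finite fields, with integer multiplicities and a controlled number of vectors. We then derive limit laws for GEF and HEF on the Coupled Map Lattice studied in [2].

## 2 Harmonic Entropic Form (HEF)

As in [2], the gradient of a matrix of amplitudes is

$$z_{k,l}=(a_{k,l+1}-a_{k,l-1})+i\,(a_{k+1,l}-a_{k-1,l}).$$

The operators considered here do not use the positions of the vectors. A *field* will therefore be any nonzero list $z=(z_1,\dots,z_N)$ of complex numbers $z_k=|z_k|e^{i\phi_k}$. Every such list is a gradient in a $1\times N$ window. We write

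$$\ell=\sum_k|z_k|,\qquad Z=\sum_k z_k,\qquad p_k=\frac{|z_k|}{\ell},\qquad w_k=\frac{z_k}{Z},\qquad H=-\sum_k p_k\ln p_k .$$

Null vectors contribute zero to all sums. Independent composition is the product $z\otimes z'=(z_kz'_l)_{k,l}$, and an operator $S$ is *additive* if $S(z\otimes z')=S(z)+S(z')$.

In this notation CEF is $S_c=H-i\sum p_k\phi_k$. GEF is $S_z=-\sum w_k\ln w_k$, defined for $Z\ne0$. We use principal arguments, so both imaginary parts jump when a phase crosses the cut. The real part of GEF is continuous but not additive: it equals $\pi$ on $(1,i,-i)$, zero on $(1,1,-1)$, and $3\pi$ on their product.

For an integer $j$, let $m_j=\sum_k p_ke^{ij\phi_k}$. When $m_j\neq0$, we define the HEF of order $j$ as the pair

$$D_j=-\ln|m_j|,\qquad T_j=-\frac1{m_j}\sum_k p_ke^{ij\phi_k}\ln p_k . \tag{1}$$

The $m_j$ are weighted versions of the order parameters of coupled oscillators [11], and are analogous to the irreducible Minkowski tensors of morphometry [12]. We call $|m_1|=|Z|/\ell$ the *coherence* of the field. The lowest orders of (1) are known quantities: $T_0=H$, while $D_1=\ln\sum|w_k|$ is the formula for mana [13] and $T_1-D_1=-\sum w_k\ln|w_k|$ is the entropy of [6,7].

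Both $D_j$ and $T_j$ are invariant under rotation and scaling. They are additive, because under $\otimes$ the $p_k$ multiply and the phases add. Moreover $D_j\ge0$. For $j\geq1$, equality holds exactly when all phases agree modulo $2\pi/j$, and then $T_j=H$. Thus $D_j$ measures the loss of $j$-fold orientational order. The quantity $m_j(T_j-H)$ is the covariance of $e^{ij\phi}$ and $-\ln p$ under the weights $p_k$, so it records whether that order is carried by strong or weak gradients.

We next bound the response of HEF to errors in the data. For two fields of length $N$, put

$$\delta=d(z,z')=\sum_k\left|\frac{z_k}{\ell}-\frac{z'_k}{\ell'}\right| .$$

Let $j\ge1$. The map $\chi_j(u)=|u|e^{ij\arg u}$ is $j$-Lipschitz, so $|m_j-m_j'|\le j\delta$. On the punctured unit disc, the differential of $-\chi_j(u)\ln|u|$ has norm at most $j(1-\ln|u|)$. Along a segment of length $s$, this map therefore changes by at most

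$$j\int_{-s/2}^{s/2}(1-\ln|t|)\,dt=js\,[2+\ln(2/s)] .$$

Summing over $k$ and using concavity gives $|m_jT_j-m'_jT'_j|\le j\delta\,[2+\ln(2N/\delta)]$. The same argument bounds $|H-H'|$ by $\delta\,[2+\ln(2N/\delta)]$. Since $|m_jT_j|\le\ln N$, whenever $|m_j|,|m'_j|\ge\mu>0$ we have

$$|D_j-D'_j|\le\frac{j\delta}{\mu},\qquad |T_j-T'_j|\le\frac{j\delta}{\mu^2}\left(2+\ln\frac{2N^2}{\delta}\right). \tag{2}$$

The coherence supplies a value of $\mu$, through the inequality

$$|m_j|\ge|m_1|-\cos\frac{\pi}{2j}. \tag{3}$$

To prove it, consider the Chebyshev polynomial of degree $j$ and its tangent at the largest zero, $\cos(\pi/2j)$. The polynomial is convex on $[\cos(\pi/j),1]$, so it lies above the tangent there. In particular, the tangent is at most $-1$ at $\cos(\pi/j)$. Being increasing, it lies below the polynomial on all of $[-1,1]$. Hence

$$\cos j\phi\ \ge\ \frac{j}{\sin(\pi/2j)}\left(\cos\phi-\cos\frac{\pi}{2j}\right).$$

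Rotate the field so that $m_1\ge0$ and average with weights $p_k$. The prefactor is at least one, and (3) follows.

## 3 General Additive Entropic Form (AEF)

We now leave the expression of the operator completely free. Fix $0<r<1$, and let $\mathcal C_r$ be the class of fields with coherence at least $r$. An *additive entropic form* (AEF) of level $r$ is a real function $S$, on a class of fields $\mathcal D\supseteq\mathcal C_r$, with the following properties.

- **(A1)** $\mathcal D$ and $S$ are invariant under permutations, insertion or deletion of null vectors, rotation and scaling.
- **(A2)** For each $N$, the set $\mathcal D\cap\mathbb C^N$ is open and $S$ is continuous on it.
- **(A3)** $\mathcal D$ is closed under $\otimes$, and $S$ is additive.
- **(A4)** For each $\varepsilon>0$ there is $\delta>0$ such that $|S(z)-S(z')|\le\varepsilon\ln N$ for all $N\ge2$ and all $z,z'\in\mathcal C_r$ of length $N$ with $d(z,z')\le\delta$.

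Condition (A4) is Lesche's stability condition [14], imposed only on $\mathcal C_r$. Complex operators are covered by taking real and imaginary parts. Let

$$J=\left\lceil\frac{\pi}{2\arccos r}\right\rceil-1,$$

which is the number of integers $j\ge1$ with $\cos(\pi/2j)<r$.

**Theorem 1.** *For every AEF of level $r$ there are unique constants $\alpha,\beta_j\in\mathbb R$ and $\gamma_j\in\mathbb C$ such that*

$$S=\alpha H+\sum_{j=1}^{J}\big[\beta_jD_j+\mathrm{Re}(\gamma_jT_j)\big] \tag{4}$$

*on all fields of $\mathcal D$ with $m_1\cdots m_J\ne0$. Conversely, each expression (4) is an AEF of level $r$ on the class $m_1\cdots m_J\ne0$.*

*If $\mathcal D$ is the domain $Z\ne0$ of GEF, then, whatever the value of $r$, the AEFs are exactly*

$$S=\alpha H+\beta D_1+\mathrm{Re}(\gamma T_1). \tag{5}$$

*If $\mathcal D$ is the class of all fields, they are exactly the multiples of $H$.*

The converse follows from Section 2, since (3) bounds $|m_1|,\dots,|m_J|$ away from zero on $\mathcal C_r$ and (2) then gives (A4).

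For the direct part, choose an integer $I\ge J$ and a number $\eta>0$ with

$$\frac{I}{(I+1)(1+32\eta)}>r. \tag{6}$$

Call a field *regular* if $m_1\cdots m_I\neq0$. Call it *rational* if each entry is a root of unity times a rational power of 2. For a regular field and $|j|\le I$, set

$$M_j=\ell m_j,\qquad Q_j=\frac1{M_j}\sum_k\chi_j(z_k)\ln|z_k|=\ln\ell-T_j .$$

Then $M_{-j}=\overline{M_j}$ and $Q_{-j}=\overline{Q_j}$. The list $V=(\ln|M_j|,Q_j)_{j=0}^{I}$, regarded as a real vector, is additive. The main point is that $S$ inherits every linear relation satisfied by $V$.

**Lemma.** *Let $x_\nu\in\mathcal D$ be finitely many regular rational fields, and let $\lambda_\nu$ be real numbers. If $\sum\lambda_\nu V(x_\nu)=0$, then $\sum\lambda_\nu S(x_\nu)=0$.*

*Proof.* We turn the relation into two large products $X$ and $Y$. Their coherence may be exponentially small, so (A4) cannot be applied to them. We therefore construct two nearby fields $A,A'\in\mathcal C_r$ with $A\otimes Y=A'\otimes X$, up to order.

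*(i) Fields as functions on a group.* Choose $q>1$ and an integer $P>2I$ such that all entries of the $x_\nu$ have the form $q^h\omega$, with $h\in\mathbb Z$ and $\omega^P=1$. Up to order, a field with such entries is described by

$$x(h,\omega)=q^h\times(\text{number of entries equal to }q^h\omega).$$

The product $\otimes$ becomes convolution, and $\ell=\|x\|_1$. Call a finitely supported function *integral* if all the numbers $q^{-h}x(h,\omega)$ are integers. Convolution preserves this property, and every nonzero, nonnegative integral function describes a field.

For $|t|\le\pi$ and $j$ modulo $P$, put $\hat x(t,j)=\sum x(h,\omega)e^{iht}\omega^j$. Fourier inversion gives

$$\sup|x|\le\frac1{2\pi P}\sum_{j\bmod P}\int_{-\pi}^{\pi}|\hat x(t,j)|\,dt. \tag{7}$$

For each of the fields $x_\nu$ and $|j|\le I$, Taylor's formula gives, uniformly on $[-\pi,\pi]$,

$$\hat x_\nu(t,j)=M_j(x_\nu)\,e^{itQ_j(x_\nu)/\ln q}\,\big(1+O(t^2)\big). \tag{8}$$

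*(ii) The two products.* There is a sequence of integers $n\to\infty$, with integers $k_\nu=k_\nu(n)$, such that

$$k_\nu-n\lambda_\nu\to0,\qquad \prod_\nu\left(\frac{M_j(x_\nu)}{|M_j(x_\nu)|}\right)^{k_\nu}\to1\quad(|j|\le I).$$

Indeed, the fractional parts of the $n\lambda_\nu$, and these products with exponents $\lfloor n\lambda_\nu\rfloor$, range over a compact set. They converge along a sequence $n_s$ whose gaps tend to infinity. It suffices to take $n=n_{s+1}-n_s$ and $k_\nu=\lfloor n_{s+1}\lambda_\nu\rfloor-\lfloor n_s\lambda_\nu\rfloor$. All limits in $n$ below are along this sequence.

Let $X$ be the product of $\max(k_\nu,0)$ copies of each $x_\nu$, and $Y$ the product of $\max(-k_\nu,0)$ copies. An empty product is the field $(1)$, on which $S$ vanishes by (A3). The hypothesis gives $V(X)-V(Y)\to0$, and hence

$$\frac{M_j(Y)}{M_j(X)}\to1,\qquad Q_j(X)-Q_j(Y)\to0. \tag{9}$$

Also $S(X)-S(Y)=n\sum\lambda_\nu S(x_\nu)+o(1)$. We must show that this difference is $o(n)$.

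Write $X_j(t)=\hat X(t,j)/M_j(X)$, and define $Y_j$ likewise. Multiplying $O(n)$ factors (8), we find a positive integer $C$, independent of $n$, such that

$$\left|X_j(t)\,e^{-itQ_j(X)/\ln q}-1\right|\le e^{Cnt^2}-1, \tag{10}$$

and similarly for $Y$. We take $C$ large enough that $X$ and $Y$ are also supported in $|h|\le Cn$.

The function $B(t)=\cos^{16Cn}(t/2)$ is a trigonometric polynomial of degree $8Cn$, and $0\le B(t)\le e^{-2Cnt^2}$ on $[-\pi,\pi]$. Put

$$E_j=B\,X_{-j}X_j,\qquad E'_j=\frac{M_j(Y)}{M_j(X)}\,B\,X_{-j}Y_j .$$

The number $Q_{-j}(X)+Q_j(X)$ is real. Therefore (9) and (10) give $|E_j|,|E'_j|\le2$ for large $n$. They also give, for each fixed real $\tau$,

$$E_j(\tau/n)\to e^{ib_j\tau},\qquad E'_j(\tau/n)\to e^{ib_j\tau},\qquad b_j=\lim\frac{2\,\mathrm{Re}\,Q_j(X)}{n\ln q}. \tag{11}$$

The last limit exists because $k_\nu/n\to\lambda_\nu$.

*(iii) A signed multiplier.* Let $W=Rn$, where the integer $R\ge10C$ will be fixed shortly. The triangular distribution $F_W(h)=\max(W-|h|,0)/W^2$ has transform

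$$\hat F_W(t)=\left(\frac{\sin(Wt/2)}{W\sin(t/2)}\right)^2\le\min\left(1,\frac{\pi^2}{W^2t^2}\right).$$

With the Fejér weights $g_j=1-|j|/(I+1)$, the function

$$\Pi(h,\omega)=\frac{F_W(h)}{P}\sum_{|j|\le I}g_j\,\omega^{-j}$$

is nonnegative. Define $c$ by

$$\hat c(t,j)=\frac{g_j\,\hat F_W(t)\,B(t)\,X_{-j}(t)}{M_j(X)}\qquad(|j|\le I),$$

with $\hat c=0$ at the other residues. It is real, because $\hat c(-t,-j)=\overline{\hat c(t,j)}$. The functions $c$, $c*X$ and $c*Y$ are supported in $|h|\le W+10Cn\le2W$. The transforms of the last two are $g_j\hat F_WE_j$ and $g_j\hat F_WE'_j$. By (7), with $t=u/W$,

$$PW\sup|c*X-\Pi|\le\frac1{2\pi}\sum_{|j|\le I}\int_{-\pi W}^{\pi W}\min\left(1,\frac{\pi^2}{u^2}\right)\big|E_j(u/W)-1\big|\,du. \tag{12}$$

By (11) and dominated convergence, the right side tends to

$$\frac1{2\pi}\sum_{|j|\le I}\int_{-\infty}^{\infty}\min\left(1,\frac{\pi^2}{u^2}\right)\big|e^{ib_ju/R}-1\big|\,du .$$

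This tends to zero as $R\to\infty$, and we fix $R$ so that it is less than $\eta$. The same estimate applies to $Y$. For large $n$, both $c*X$ and $c*Y$ are therefore at least $-\eta/(PW)$.

*(iv) Positivity.* Put

$$c_+(h,\omega)=c(h,\omega)+\frac{32\eta}{P\,M_0(X)}F_{4W}(h),\qquad A_0=c_+*X,\qquad A'_0=c_+*Y .$$

We have $F_{4W}\ge1/(16W)$ on $|h|\le3W$, and $M_0(Y)/M_0(X)\ge1/2$ for large $n$. The added term thus contributes at least $\eta/(PW)$ to both convolutions on $|h|\le2W$, and a nonnegative amount elsewhere. Hence $A_0$ and $A'_0$ are nonnegative. They are supported in $|h|\le5W$, and

$$\hat A_0(0,0)=1+32\eta,\qquad \hat A_0(0,1)=\frac{I}{I+1}. \tag{13}$$

The transform of $A_0-A'_0$ is $g_j\hat F_W(E_j-E'_j)$ for $|j|\le I$, with the additional term

$$32\eta\,\hat F_{4W}\left(X_0-\frac{M_0(Y)}{M_0(X)}Y_0\right)$$

when $j=0$. Both differences in parentheses are bounded, the second because $|X_0|,|Y_0|\le1$. By (9)–(11), both tend to zero at $t=u/W$ for fixed $u$. The estimate used in (12) now gives $W\sup|A_0-A'_0|\to0$. Since the supports have $O(W)$ points,

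$$\|A_0-A'_0\|_1\to0. \tag{14}$$

*(v) Integer multiplicities.* Let $\Lambda=e^{C'n}$, and round upwards:

$$\tilde c(h,\omega)=q^h\big\lceil\Lambda q^{-h}c_+(h,\omega)\big\rceil,\qquad A=\tilde c*X,\qquad A'=\tilde c*Y .$$

The function $\tilde c$ is integral and supported in $|h|\le4W$, and $0\le\tilde c-\Lambda c_+\le q^{4W}$. Thus $A\ge\Lambda A_0$ and $A'\ge\Lambda A'_0$, so both are fields. Furthermore,

$$\|A-\Lambda A_0\|_1+\|A'-\Lambda A'_0\|_1\le P(8W+1)\,q^{4W}\big[M_0(X)+M_0(Y)\big].$$

The right side is $e^{O(n)}$ and does not depend on $C'$. We fix $C'$ so large that it is $o(\Lambda)$. By (13) and (14), the coherences of $A$ and $A'$ then tend to the left side of (6). Both fields eventually lie in $\mathcal C_r$.

Pair equal entries of $A$ and $A'$ as far as possible, and pair the remaining entries with null vectors. The two lists then have a common length $N\le q^{5W}(\|A\|_1+\|A'\|_1)=e^{O(n)}$, and

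$$d(A,A')\le\frac{2\|A-A'\|_1}{\|A\|_1}\to0 .$$

By (A4), $S(A)-S(A')=o(n)$. But $A*Y=A'*X$ exactly, so (A1) and (A3) give $S(X)-S(Y)=S(A)-S(A')$. This proves the Lemma. ∎

*Proof of Theorem 1.* By the Lemma, $S$ is a real linear function of $V$ on the regular rational fields of $\mathcal D$. By density and (A2), the same holds on all regular fields of $\mathcal D$. Scaling to $\ell=1$, we obtain (4) on these fields, with $I$ in place of $J$.

Let $j\ge1$ be the largest index, if any, with $(\beta_j,\gamma_j)\ne(0,0)$. We claim that the field $e_j=(1,e^{i\pi/j})$ is not in $\mathcal D$. Suppose that it is. For real $(u,v)\ne(0,0)$, consider

$$z(t)=\big(1,\ e^{ut+i(\pi+vt)/j}\big),$$

which is regular and belongs to $\mathcal D$ for small $t\ne0$. As $t\to0$, the functions $S$ and $H$, and all HEFs of order below $j$, have finite limits independent of $(u,v)$. The same must then hold for $\beta_jD_j+\mathrm{Re}(\gamma_jT_j)$. However, $M_j=1-e^{(u+iv)t}$, so

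$$D_j\to\infty,\qquad T_j\to\ln2-\frac{u}{u+iv}.$$

This forces $\beta_j=0$. The choices $(u,v)=(0,1),(1,0),(1,1)$ then force $\gamma_j=0$, a contradiction.

The coherence of $e_j$ is $\cos(\pi/2j)$, so the claim gives $j\le J$. The domain $Z\ne0$ contains $e_j$ for all $j\ge2$, which gives (5). The class of all fields also contains $e_1$, which leaves only $\alpha H$.

Regular fields are dense, since each $M_j$ is a nonconstant affine function of the modulus of any one non-null entry. The formulas therefore extend by continuity to the stated classes.

Finally, on the fields $(1,e^\xi)$ an expression (4) is real-analytic in $\xi\in\mathbb C$ outside a discrete set. If it vanishes on $\mathcal C_r$, it vanishes near $\xi=0$ and hence wherever it is defined. The limit argument above then shows that all its coefficients are zero. This proves uniqueness. ∎

The theorem singles out one measure of phase disorder on the domain of GEF. On the fields $(2,-1,-1+\xi)$, with complex $\xi\to0$, we have $T_1\sim-2\ln2/\xi$, while $D_1$ diverges logarithmically and $H$ is bounded. A nonnegative operator (5) must therefore have $\gamma=0$ and $\beta\ge0$, and aligned fields give $\alpha\ge0$. Consequently, *the nonnegative AEFs on $Z\ne0$ are exactly $\alpha H+\beta D_1$ with $\alpha,\beta\ge0$, and those that vanish on aligned fields are the multiples of $D_1$.*

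The restriction $r<1$ is necessary. The operator $\mathrm{Im}\big(\sum w_k\ln^2p_k-T_1^2\big)$ is the imaginary part of a second cumulant, and satisfies (A1)–(A3) on $Z\ne0$. It vanishes on aligned fields, so it satisfies (A4) with $r=1$. On the three-vector fields above, with $\arg\xi=\pi/4$, it grows like $|\xi|^{-2}$, so it is not of the form (5).

The proof also applies when the axioms are imposed only on real fields with $Z\ne0$. Take $I=1$ and $P=2$, use the two residues $j=0,1$ with $g_0=g_1=1$, and replace (6) by $1/(1+32\eta)>r$. Then $\Pi$ equals $F_W$ at $\omega=1$ and zero at $\omega=-1$, and $\hat A_0(0,1)=1$. The rest of the Lemma is unchanged. Hence *the additive stable entropies of signed distributions are exactly the real combinations of $H$, $\ln\sum|w_k|$ and $-\sum w_k\ln|w_k|$.*

## 4 Application

We compare GEF and HEF on the logistic Coupled Map Lattice (CML) on $\mathbb Z^2$,

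$$a^{n+1}_{k,l}=(1-\epsilon)f_0(a^n_{k,l})+\frac\epsilon4\Big[f(a^n_{k+1,l})+f(a^n_{k-1,l})+f(a^n_{k,l+1})+f(a^n_{k,l-1})\Big],$$

where $f(a)=\rho a(1-a)$, $0<\rho\le4$ and $0\le\epsilon\le1$. We allow both $f_0(a)=a$, as written in [2], and the usual choice $f_0=f$ [15]. The values $\epsilon=0.5$ and $\rho=4$ used in [2] are included. The initial amplitudes are independent, with a common law on $[0,1]$ whose support is infinite.

Fix a time $n$, and evaluate the operators on the gradient in the window $1\le k,l\le L$. Let $\zeta$ denote the gradient at one site, and put

$$s_k=a^n_{k,0}+a^n_{k,1},\qquad \sigma^2=\sum_{|k|\le2n}\mathrm{Cov}(s_0,s_k),\qquad \Phi(\psi)=\frac\pi2\,\frac{\mathbb E\,|\mathrm{Re}(e^{-i\psi}\zeta)|}{\mathbb E|\zeta|}.$$

**Theorem 2.** *We have $\sigma>0$, $\mathbb E|\zeta|>0$ and $\pi/4\le\Phi\le\pi/\sqrt8$. As $L\to\infty$, jointly in distribution,*

$$\frac{\mathrm{Re}\,S_z}{L^{3/2}}\to\frac{\mathbb E|\zeta|}{2\sigma}\,\frac{\Phi(\Psi)}{\sqrt{\mathcal E}},\qquad D_1-\frac32\ln L\to\ln\frac{\mathbb E|\zeta|}{2\sigma}-\frac12\ln\mathcal E, \tag{15}$$

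*where $\mathcal E$ is exponential with mean one and $\Psi$ is an independent uniform angle. For every $j$ with $\mathbb E\chi_j(\zeta)\ne0$, up to errors $O(1/L)$ in probability,*

$$D_j=\ln\frac{\mathbb E|\zeta|}{|\mathbb E\chi_j(\zeta)|},\qquad T_j=\ln\big(L^2\,\mathbb E|\zeta|\big)-\frac{\mathbb E[\chi_j(\zeta)\ln|\zeta|]}{\mathbb E\chi_j(\zeta)}. \tag{16}$$

*Proof.* Each $a^n_{k,l}$ lies in $[0,1]$ and is a polynomial in the initial values within lattice distance $n$. The law of the amplitudes is invariant under translations and quarter turns. In particular, $\zeta$ and $i\zeta$ have the same law.

To see that $\sigma>0$, make the initial data periodic in $k$ with period $K=4n+1$, and independent otherwise. This does not change the joint law of $s_0$ and $s_k$ for $|k|\le2n$. The sum $s_1+\dots+s_K$ therefore has variance $K\sigma^2$. If $\sigma=0$, this continuous function is constant on the support of the initial law. On the homogeneous configuration of value $t$, it equals $2K$ times the $n$-th iterate of $(1-\epsilon)f_0+\epsilon f$ at $t$. That iterate is a nonconstant polynomial and cannot be constant on an infinite set. Hence $\sigma>0$.

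The sum of the gradients telescopes to the boundary:

$$\mathrm{Re}\,Z=\sum_{k=1}^L(a^n_{k,L}+a^n_{k,L+1})-\sum_{k=1}^L(a^n_{k,0}+a^n_{k,1}),$$

and $\mathrm{Im}\,Z$ involves the other two sides. The four side sums have equal means. They become independent after a bounded number of terms near the corners are removed. By the central limit theorem for bounded, stationary, finitely dependent sequences [16], each centred side sum divided by $\sqrt L$ tends to a normal law of variance $\sigma^2$. Therefore

$$Z/\sqrt L\to2\sigma\sqrt{\mathcal E}\,e^{i\Psi} \tag{17}$$

in distribution. This also shows that $\mathbb E|\zeta|>0$, and that $Z\ne0$ with probability tending to one.

Gradients more than $2n+2$ sites apart are independent. The window average of any bounded function of the gradient thus has variance $O(L^{-2})$. Applying this to $|\zeta|$, $\chi_j(\zeta)$ and $\chi_j(\zeta)\ln|\zeta|$ proves (16). Together with (17) and $D_1=\ln(\ell/|Z|)$, it also proves the second limit in (15).

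For GEF, let $\kappa$ be the $2\pi$-periodic function equal to $\theta\sin\theta$ on $[-\pi,\pi]$. Separating the modulus and argument of $w_k$ gives the exact identity

$$\mathrm{Re}\,S_z=\mathrm{Re}\,T_1-D_1+\frac{\ell}{|Z|}\sum_kp_k\,\kappa(\phi_k-\arg Z). \tag{18}$$

The first two terms are negligible compared with $\ell/|Z|=1/|m_1|$. Indeed, $m_1=O(L^{-3/2})$ in probability, so $|m_1|D_1\to0$. Also

$$m_1T_1=m_1\ln\ell-\frac1\ell\sum_kz_k\ln|z_k|\to0$$

in probability, because $\mathbb E[\zeta\ln|\zeta|]=0$ by symmetry.

For each $\psi$, the sum $\sum p_k\kappa(\phi_k-\psi)$ converges in probability to $\mathbb E[|\zeta|\,\kappa(\arg\zeta-\psi)]/\mathbb E|\zeta|$. The convergence is uniform in $\psi$, since $\kappa$ is Lipschitz. By the quarter-turn symmetry, we may replace $\kappa$ in this expectation by

$$\frac14\sum_{\nu=0}^{3}\kappa\left(\theta+\frac{\nu\pi}{2}\right)=\frac\pi4\big(|\sin\theta|+|\cos\theta|\big).$$

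The limit is therefore $\Phi(\psi)$, and it lies between $\pi/4$ and $\pi/\sqrt8$. Equations (17) and (18) now give the first limit in (15). ∎

Thus GEF does not settle to a reproducible value as the window grows. Its limit law has a tail of order $x^{-2}$, and hence infinite variance, which is consistent with the isolated bursts in Figure 2 of [2]. The shape of the bulk phase distribution enters only through $\Phi$, which varies by at most a factor $\sqrt2$. The large fluctuations come from the boundary sum $Z$. For a full periodic lattice, or a Gaussian hump centred exactly in the window, $Z$ vanishes at all times and GEF is undefined.

The operator $D_1$ depends on the same boundary sum, but its limiting fluctuation is half a standard Gumbel variable, of variance $\pi^2/24$ for all parameter values. By (5), no AEF defined on the whole domain of GEF involves a higher harmonic. Reproducible bulk information on the phases is carried by the HEFs in (16).

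On this lattice, symmetry forces $\mathbb E\chi_j(\zeta)=0$ unless $j$ is a multiple of four. The case $j=4$ does occur. For independent amplitudes taking two equally likely values a distance $\Delta$ apart, $\mathbb E\chi_4(\zeta)=\Delta(2-\sqrt2)/4>0$. By continuity, (16) holds with $j=4$ at any given time, for small coupling and initial laws close to a suitable two-point law. We have not determined all the parameters for which this mean is nonzero.

## 5 Concluding Remarks

We have classified the additive and stable entropic operators on planar vector fields. With stability required above coherence $r$, they are spanned by Shannon's entropy of the moduli and by the HEFs of those orders $j$ for which $\cos(\pi/2j)<r$. Four independent operators exist on all complex distributions, three on all signed distributions, and one on all fields.

The joining rules of [5–7] are not needed for this result. The hypotheses are not nested, however: we require stability, whereas [6] needs no continuity, and we do not treat the non-normal matrices of [7]. Operators that use the positions of the vectors also lie outside the classification.

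For the logistic CML with independent initial data, we obtained the large-window laws at every fixed time. They show that the fluctuations of GEF are governed by the boundary, while HEFs with nonzero mean harmonic approach deterministic bulk values at rate $1/L$.
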